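\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conjecture}[theo]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}_2}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ob}{\llbracket}
\newcommand{\cb}{\rrbracket}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

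\title{A $2$-adic Approach to the Galois Conjugacy of Parabolic Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parameters $c$ for which $x^2+c$ has a cycle of period $m$ whose multiplier is a primitive $k$-th root of unity are the roots of a polynomial with rational coefficients. Morton and Vivaldi conjectured in 1995 that this polynomial is irreducible. We prove their conjecture when $k\geq 2$ is a power of $2$ and $m\geq 7$ is a prime modulo which $2$ is a primitive root. Under the Generalized Riemann Hypothesis, these periods form a positive proportion of the primes. For the same periods and $k=1$, we show that all the roots but ${\rm e}^{o(m)}$ are Galois conjugate. We also prove that the algebraic degrees of the parameters of the period-doubling cascade grow doubly exponentially. The proofs take place over ${\mathbb Q}_2$, where the quadratic family degenerates to the Carlitz module.
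\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq 1$ be an integer and let $\zeta$ be a root of unity. Denote by $X_m(\zeta)$ the set of numbers $C=4c$ such that the quadratic polynomial
\[f_c(x):=x^2+c\]
has a cycle of exact period $m$ and multiplier $\zeta$. This is a finite set of algebraic integers. Given $k\geq 1$, let $\Omega_k$ be the set of primitive $k$-th roots of unity and set
\[\Delta_{km,m}(T):=\prod_{\zeta\in\Omega_k}\ \prod_{C\in X_m(\zeta)}(T-C)\in\Z[T].\]
Up to the scaling $C=4c$, these are the delta factors of Morton and Vivaldi \cite{mv}. For example:
\begin{itemize}
\item $\Delta_{1,1}=T-1$, $\Delta_{2,1}=T+3$, $\Delta_{4,2}=T+5$ and $\Delta_{3,3}=T+7$;
\item $\Delta_{6,3}=T^3+8T^2+18T+81$;
\item $\Delta_{8,4}=T^6+12T^5+47T^4+188T^3+527T^2+4913$.
\end{itemize}
The roots of $\Delta_{m,m}$ correspond to the cusps of the primitive hyperbolic components of period $m$ of the Mandelbrot set. Those of $\Delta_{2m,m}$ correspond to the parameters at which a cycle of period $m$ doubles its period. The following conjecture of \cite{mv} (see also \cite{m2}) says that the period and the order of the multiplier are the only Galois invariants of a parabolic parameter.

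\begin{conjecture}\label{conj:mv}
Every nonconstant polynomial $\Delta_{km,m}$ is irreducible over $\Q$.
\end{conjecture}

For $m\leq 2$, the conjecture reduces to the irreducibility of cyclotomic polynomials. Koizumi, Murakami, Sano and Takehira \cite{kmst} proved it for $m=3$, and showed that for each period it holds for infinitely many $k$. In these results the period is fixed and $k$ varies. The same is true of the irreducibility theorems of Goksel \cite{g} and of Buff, Epstein and Koch \cite{bek} for quadratic Misiurewicz parameters, in which the preperiod varies. To our knowledge, when $k$ is fixed and $m$ grows, Conjecture~\ref{conj:mv} has only been checked by computer for small periods. In this paper, we let the period grow.

Let us say that a prime $m$ is an \emph{Artin prime} if $2$ generates $(\Z/m\Z)^\times$. The Artin primes $m\geq 7$ are
\[11,\ 13,\ 19,\ 29,\ 37,\ 53,\ 59,\ 61,\ 67,\ 83,\ 101,\ 107,\ 131,\ \ldots\]
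Hooley \cite{ho} proved, under the Generalized Riemann Hypothesis, that they have density $0.3739\ldots$ among the primes. Our main result is the following, in which $\varphi$ is the Euler totient function.

\begin{theo}\label{theo:main}
Assume $m\geq 7$ is an Artin prime and $k\geq 2$ is a power of $2$. Then, the polynomial $\Delta_{km,m}$, of degree $\varphi(k)(2^{m-1}-1)$, is irreducible over $\Q$.
\end{theo}

\begin{coro}
If $m\geq 7$ is an Artin prime, then the $2^{m-1}-1$ parameters at which a cycle of period $m$ doubles its period are all Galois conjugate.
\end{coro}

The case $k=1$ is governed by the resultants which Buff, Huguin and Vivas \cite{bhv} introduced in their arithmetic study of parabolic multiplicity. For $\omega\in\Omega_m$, the $m$-th iterate of $\omega z(1-z)$ has the form $z\bigl(1+c_m(\omega)z^m+\O(z^{m+1})\bigr)$, and
\[\alpha_m:=\prod_{\omega\in\Omega_m}\bigl(-c_m(\omega)\bigr)\]
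is a nonzero integer \cite[Corollary 1.2]{bhv}. Let $v_2$ be the $2$-adic valuation and let $\sigma_2(n)$ be the number of digits $1$ in the binary expansion of $n$.

\begin{theo}\label{theo:primitive}
Assume $m\geq 7$ is an Artin prime, so that $\Delta_{m,m}$ has degree $2^{m-1}-m$.
\begin{enumerate}
\item One irreducible factor of $\Delta_{m,m}$ over $\Q$ accounts for all its roots, with at most $\exp\bigl(\O(m^{3/4}\log m)\bigr)$ exceptions. The implied constant is absolute.
\item The number of irreducible factors of $\Delta_{m,m}$ over $\Q$ is at most $v_2(\alpha_m)/(m-1)$.
\item If $\sigma_2(m+1)=2$, as for $m\in\{11,19,67,131\}$, then $\Delta_{m,m}$ is irreducible over $\Q$.
\end{enumerate}
\end{theo}

It is conjectured in \cite[\S5.1]{bhv} that the bound in the second item equals $\sigma_2(m+1)-1$, which is less than $\log_2 m$.

For two other infinite families of periods, the method produces irreducible factors whose degree is exponential in the period. The first family is that of the period-doubling cascade.

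\begin{theo}\label{theo:cascade}
Assume $m\geq 2$ and $k\geq 2$ are powers of $2$. Then, $\Delta_{km,m}$ has exactly $m/2$ irreducible factors over $\Q_2$, and their degrees are $\varphi(k)2^{i-2}$ for $i\in\ob m/2+1;m\cb$. In particular, it has at most $m/2$ irreducible factors over $\Q$, and one of them accounts for more than half of its roots.
\end{theo}

\begin{coro}
For $s\geq 1$, the real parameter at which the attracting cycle of period $2^s$ of the period-doubling cascade bifurcates has degree at least $2^{2^{s-1}-1}$ over $\Q$.
\end{coro}

Conjecture~\ref{conj:mv} predicts that this degree is $2^{2^s-1}-2^{2^{s-1}-1}$. For $s=3$, this is the degree $120$ of the polynomial found numerically by Bailey and Broadhurst \cite{bb}. The second family consists of the odd periods modulo which $2$ has large order. For instance, $r=2m/3$ in the next statement when $m$ is a power of $3$.

\begin{prop}\label{prop:odd}
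Assume $m\geq 3$ is odd, $r$ is the order of $2$ in $(\Z/m\Z)^\times$ and $k\geq 2$ is a power of $2$. Then, $\Delta_{km,m}$ has an irreducible factor over $\Q$ of degree at least $\varphi(k)\,r\,(2^r-1)/m$.
\end{prop}

Conjecture~\ref{conj:mv} is not settled here: we have no result when $k$ has an odd prime factor, and we prove irreducibility only for prime periods. None of our statements depends on the Generalized Riemann Hypothesis. We invoke it only to know that Theorem~\ref{theo:main} applies to infinitely many periods.

Let us outline the proof of Theorem~\ref{theo:main}. The polynomial $f_c$ is conjugate to $\lambda z+z^2$ with $C=2\lambda-\lambda^2$. Modulo $2$, this map is additive and all its cycles of period $m$ have multiplier $\lambda^m$. So, at a root of $\Delta_{km,m}$, the number $\lambda$ reduces to an $m$-th root of unity. There are two cases.
\begin{itemize}
\item If this root of unity is not $1$, then the cycle is $2$-adically close to a fixed point. We parameterize such cycles by a power series and we obtain an Eisenstein equation. All the corresponding parameters are therefore conjugate over $\Q_2$.
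\item The remaining parameters make up a proportion $1/m$ of the roots. They form a factor over $\Q_2$, so that no local argument can conclude. We show that those with a given multiplier are congruent modulo $8$. The Mandelbrot set is too small to contain a large Galois-stable set with this property, and the action of the Frobenius map rules out the small ones.
\end{itemize}

Several ideas come from elsewhere. The reduction of $\lambda z+z^2$ modulo $2$ is the Carlitz module. Its periodic points were studied by Batra and Morton \cite{bm}, and the ramification of its torsion points, described by Hayes \cite{ha}, is the model for ours. Our power series continue the linearizing series studied in \cite{bhv} beyond its first resonance. The estimate on discriminants is Fekete's argument \cite{fe}. Buff and Koch \cite{bk} also combined the integrality of $4c$ with archimedean bounds, in order to find the totally real parabolic parameters.

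\section{Preliminaries}

We fix embeddings of $\Qbar$ in $\C$ and in $\Qbar_2$. We write $v$ for the valuation on $\Qbar_2$ with $v(2)=1$, and $\mm$ for the set of elements of positive valuation. Congruences are taken in the ring of integers of $\Qbar_2$, and a bar denotes the reduction to the residue field $\Fbar$.

\subsection{Parabolic parameters}

We shall use two classical facts from complex dynamics. The first is due to Fatou (see \cite[\S10]{m1}), and the second to Douady and Hubbard (see \cite{dh} and \cite{mv}). Here, $\mu$ is the M\"obius function.

\begin{theo}\label{theo:classical}
Assume $c\in\C$, $m\geq 1$ and $\zeta$ is a root of unity.
\begin{enumerate}
\item If $f_c$ has a parabolic cycle, then it has no other parabolic cycle, and $\bigl|f_c^{\circ n}(0)\bigr|\leq 2$ for every $n\geq 1$.
\item If $\zeta\neq 1$, then $X_m(\zeta)$ has exactly $\frac12\sum_{e\mid m}\mu(m/e)2^e$ elements.
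\end{enumerate}
\end{theo}

The next lemma is also well known (see \cite{m2}).

\begin{lemma}\label{lem:integer}
Assume $c$ belongs to an algebraically closed field of characteristic $0$ and $f_c$ has a cycle whose multiplier is a root of unity. Then, $C=4c$ is an algebraic integer.
\end{lemma}

\begin{proof}
Otherwise, there is an ultrametric absolute value on the algebraic closure of $\Q(c)$ with $|C|>1$. Let $(x_i)$ be the cycle and set $w_i:=2x_i$, so that $w_{i+1}=(w_i^2+C)/2$. The product of the $w_i$ is the multiplier, so $|w_i|\leq 1$ for some $i$. Then, $|w_{i+1}|\geq|C|$, and from there on $|w_{j+1}|\geq|w_j|^2>|w_j|$. This contradicts periodicity.
\end{proof}

Given $C\in X_m(\zeta)$, choose $\lambda$ such that $C=2\lambda-\lambda^2$. The change of coordinates $x=z+\lambda/2$ conjugates $f_c$ to
\[P_\lambda(z):=\lambda z+z^2.\]
The other possible choice is $2-\lambda$, and the corresponding coordinate is $z+\lambda-1$. We denote by $z_0,\ldots,z_{m-1}$ the parabolic cycle of $P_\lambda$. Since $\lambda$ is an algebraic integer and $P_\lambda$ is monic, the $z_i$ are algebraic integers. They satisfy
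\begin{equation}\label{eq:multiplier}
\prod_{i=0}^{m-1}(\lambda+2z_i)=\zeta.
\end{equation}

\subsection{Local and global orbits\label{sec:orbits}}

From now on, $k\geq 1$ is a power of $2$ and $\zeta\in\Omega_k$. The extension $\Q_2(\zeta)/\Q_2$ is totally ramified of degree $\varphi(k)$. We have $\bar\zeta=1$, and $1-\zeta$ is a uniformizer when $k\geq 2$.

A \emph{global orbit} is an orbit of $\Gal\bigl(\Qbar/\Q(\zeta)\bigr)$ in $X_m(\zeta)$. A \emph{local orbit} is an orbit of $\Gal\bigl(\Qbar_2/\Q_2(\zeta)\bigr)$ in $X_m(\zeta)$. Each global orbit is a union of local orbits.

By Theorem~\ref{theo:classical}, the sets $X_m(\zeta)$ with $\zeta\in\Omega_k$ are disjoint. They are permuted transitively by the Galois groups of $\Q$ and of $\Q_2$. So, the irreducible factors of $\Delta_{km,m}$ over $\Q$ correspond bijectively to the global orbits, and those over $\Q_2$ to the local orbits. An orbit of cardinality $D$ yields a factor of degree $\varphi(k)D$.

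\subsection{Zeros of power series\label{sec:series}}

Let $R$ be a complete local ring and assume that the reduction of $H\in R[[Y]]$ modulo the maximal ideal vanishes to order $N<\infty$. By the Weierstrass Preparation Theorem \cite[Chapter IV, \S9]{lang}, $H$ is the product of a unit and of a monic polynomial of degree $N$ whose other coefficients are in the maximal ideal.

Assume that $R$ is the ring of integers of a finite extension $L$ of $\Q_2$. Then, $H$ has $N$ zeros in $\mm$, counting multiplicities, and their valuations are given by its Newton polygon. If a side of this polygon has length $n$ and if its height is the valuation of a uniformizer of $L$, then the $n$ corresponding zeros are distinct and conjugate over $L$. Indeed, each of them generates an extension of $L$ of ramification index at least $n$.

\subsection{The Carlitz module\label{sec:carlitz}}

In characteristic $2$, the polynomial $P_\lambda$ is additive. Its iterates involve only the monomials $z^{2^i}$. When $\lambda\in\Fbar$, we obtain a structure of $\F_2[t]$-module on $\Fbar$ by letting $t$ act as $P_\lambda$. The points whose period divides $m$ are those annihilated by $t^m-1$.

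If $C\in X_m(\zeta)$, then Equation~\eqref{eq:multiplier} and the definition of $\lambda$ give
\begin{equation}\label{eq:reduction}
\bar\lambda^m=1\quad\text{and}\quad \bar C=\bar\lambda^2.
\end{equation}

\subsection{Discriminants}

Set $\kappa:=\sqrt{9/8}$.

\begin{lemma}\label{lem:fekete}
Assume $C_1,\ldots,C_D$ are complex numbers such that each $f_{C_i/4}$ has a parabolic cycle. Then,
\[\prod_{i\neq j}|C_i-C_j|\leq(\kappa D)^D\,2^{5D(D-1)/2}.\]
\end{lemma}

\begin{proof}
By Theorem~\ref{theo:classical} with $n=2$, we have $|C_i^2+4C_i|\leq 32$, whence $|C_i+2|\leq 6$. Consider the monic polynomials
\[p_{2j}(T):=(T^2+4T)^j\quad\text{and}\quad p_{2j+1}(T):=(T+2)(T^2+4T)^j.\]
The polynomial $p_n$ has degree $n$. In addition, $|p_n(C_i)|^2$ is at most $32^n$ if $n$ is even and at most $\kappa^232^n$ if $n$ is odd. The determinant of the matrix $\bigl(p_n(C_i)\bigr)$, with $n\in\ob0;D-1\cb$, is the Vandermonde determinant of the $C_i$. By the Hadamard Inequality, the square of its modulus is at most $D^D\kappa^D32^{D(D-1)/2}$.
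\end{proof}

\section{Odd periods\label{sec:odd}}

In this section, $m\geq 3$ is an odd integer, $r$ is the order of $2$ in $(\Z/m\Z)^\times$ and
\[N:=\frac{2^r-1}{m}.\]
Given $\omega\in\Omega_m$, the ring $W:=\Z_2[\omega]$ is the ring of integers of the unramified extension of $\Q_2$ of degree $r$. We shall describe the cycles of period $m$ of $P_\lambda$ which lie in $\mm$, when $\lambda\in\omega+\mm$.

\subsection{A curve of cycles}

\begin{lemma}\label{lem:series}
There is a unique pair of power series
\[G(u)=\sum_{n\geq 1}g_nu^n\quad\text{and}\quad\Lambda(Y)=\omega+\sum_{j\geq 1}h_jY^j\]
with coefficients in $W$, such that $g_1=1$, $g_{jm+1}=0$ for every $j\geq 1$, and
\begin{equation}\label{eq:functional}
G(\omega u)=\Lambda(u^m)G(u)+G(u)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $n\geq 2$, set $s_n:=\sum_{a+b=n}g_ag_b$. Comparing the coefficients of $u^n$ in Equation~\eqref{eq:functional}, we obtain
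\begin{equation}\label{eq:recg}
(\omega^n-\omega)g_n=s_n+\sum_{1\leq j<n/m}h_jg_{n-jm}.
\end{equation}
If $n\not\equiv 1\pmod m$, then $\omega^n-\omega$ is a unit of $W$ because $m$ is odd, and this relation determines $g_n\in W$. If $n=jm+1$, the left side vanishes and the relation reads
\begin{equation}\label{eq:rech}
h_j=-s_{jm+1}.
\end{equation}
The lemma follows by induction on $n$.
\end{proof}

The series $G$ is invertible for composition in $W[[u]]$, so it induces a bijection of $\mm$. If $u\in\mm\smallsetminus\{0\}$, the points $G(\omega^iu)$ therefore form a cycle of exact period $m$ for $P_{\Lambda(u^m)}$. Let us check that we obtain all the cycles in this way. Set
\[A(\lambda,z):=\frac{P_\lambda^{\circ m}(z)-z}{z}\in\Z[\lambda,z],\quad\text{so that}\quad A(\lambda,0)=\lambda^m-1.\]

\begin{lemma}\label{lem:complete}
If $\lambda\in\omega+\mm$, $z\in\mm\smallsetminus\{0\}$ and $P_\lambda^{\circ m}(z)=z$, then $z=G(u)$ and $\lambda=\Lambda(u^m)$ for some $u\in\mm\smallsetminus\{0\}$. Moreover,
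\begin{equation}\label{eq:order}
A\bigl(\omega,G(u)\bigr)=\bigl(\omega-\Lambda(u^m)\bigr)V(u)\quad\text{with}\quad V\in W[[u]]\quad\text{and}\quad V(0)=\frac m\omega.
\end{equation}
\end{lemma}

\begin{proof}
We may write
\[A(\lambda,z)-A(\lambda',z)=(\lambda-\lambda')E(\lambda,\lambda',z)\quad\text{with}\quad E\in\Z[\lambda,\lambda',z].\]
The number $E(\omega,\omega,0)=m/\omega$ is a unit. So, given $z\in\mm$, the equation $A(\lambda,z)=0$ has at most one solution $\lambda\in\omega+\mm$. By Equation~\eqref{eq:functional}, we have $A\bigl(\Lambda(u^m),G(u)\bigr)=0$. This gives the first assertion, and the second one with $V(u):=E\bigl(\omega,\Lambda(u^m),G(u)\bigr)$.
\end{proof}

\subsection{The coefficients $h_j$}

\begin{lemma}\label{lem:valuations}
We have $v(h_N)=0$. If $j\in\ob1;N-1\cb$, then $v(h_j)\geq 1$, with equality if and only if $\sigma_2(jm+1)=2$.
\end{lemma}

\begin{proof}
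We claim that for every $n\in\ob1;2^r-1\cb$,
\begin{itemize}
\item $g_n$ is a unit if $n$ is a power of $2$, and $g_n\in2W$ otherwise;
\item $h_j\in 2W$ whenever $jm+1\leq n$.
\end{itemize}
This holds for $n=1$. Assume that $n\in\ob2;2^r\cb$ and that it holds for smaller integers. We have
\begin{equation}\label{eq:sn}
s_n=g_{n/2}^2+2\sum_{a+b=n,\ a<b}g_ag_b,
\end{equation}
where $g_{n/2}:=0$ if $n$ is odd. Hence, $s_n$ is a unit if and only if $n$ is a power of $2$. If $n<2^r$ and $n\not\equiv1\pmod m$, the claim for $n$ follows from Equation~\eqref{eq:recg}. If $n<2^r$ and $n\equiv 1\pmod m$, then $n$ is not a power of $2$ by definition of $r$, and the claim for $n$ follows from Equation~\eqref{eq:rech}. Finally, for $n=2^r=Nm+1$, we find that $h_N=-s_n$ is a unit.

Assume now that $n=jm+1<2^r$. Since $n$ is not a power of $2$, we have $g_{n/2}^2\in4W$. The sum in Equation~\eqref{eq:sn} contains exactly one unit term if $\sigma_2(n)=2$, and none otherwise. Thus, $v(h_j)=1$ in the first case and $v(h_j)\geq2$ in the second.
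\end{proof}

\begin{lemma}\label{lem:h1}
We have $c_m(\omega)=mh_1/\omega$.
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:order}, $A(\omega,z)=-(mh_1/\omega)z^m+\O(z^{m+1})$. The change of variables $z\mapsto-\omega z$ conjugates $\omega z(1-z)$ to $P_\omega$, and $(-\omega)^m=-1$.
\end{proof}

\begin{remark}
For $j=1$, Lemmas~\ref{lem:valuations} and~\ref{lem:h1} recover the values of $v_2(\alpha_m)$ obtained in \cite{bhv} for odd $m$ with $\sigma_2(m+1)\leq2$.
\end{remark}

\subsection{The multiplier}

The product
\[\prod_{i=0}^{m-1}\bigl(\Lambda(u^m)+2G(\omega^iu)\bigr)\]
is unchanged when $u$ is replaced by $\omega u$. It is therefore equal to $M(u^m)$ for some $M\in W[[Y]]$. For $u\in\mm\smallsetminus\{0\}$, the multiplier of the cycle of $G(u)$ is $M(u^m)$.

\begin{lemma}\label{lem:multiplier}
We have $M(0)=1$, and the reduction of $M-1$ modulo $2$ vanishes to order $N$. If $Y\in\mm\smallsetminus\{0\}$, then $M(Y)=1$ if and only if $\Lambda'(Y)=0$.
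\end{lemma}

\begin{proof}
We have $M(0)=\omega^m=1$ and $M\equiv\Lambda^m\pmod2$. As $m$ is odd, $\Lambda^m-1$ is the product of $\Lambda-\omega$ and of a unit of $W[[Y]]$. So, the first assertion follows from Lemma~\ref{lem:valuations}. Next, differentiating the identity $P_{\Lambda(u^m)}^{\circ m}\bigl(G(u)\bigr)=G(u)$ with respect to $u$ gives
\[\bigl(1-M(u^m)\bigr)G'(u)=mu^{m-1}\Lambda'(u^m)\,G(u)\,\frac{\partial A}{\partial\lambda}\bigl(\Lambda(u^m),G(u)\bigr).\]
When $u\in\mm\smallsetminus\{0\}$, the number $G'(u)$ and the last factor are units, and $G(u)\neq0$. This proves the second assertion.
\end{proof}

\subsection{Galois orbits}

We now record the dependence on $\omega$ with a subscript, and we set
\[\YY:=\bigl\{(\omega,Y)\in\Omega_m\times\mm\ :\ Y\neq0\text{ and }M_\omega(Y)=\zeta\bigr\}.\]
For $(\omega,Y)\in\YY$, define
\[\iota(\omega,Y):=2\Lambda_\omega(Y)-\Lambda_\omega(Y)^2.\]
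This number is algebraic by Lemma~\ref{lem:integer}, and it belongs to $X_m(\zeta)$.

\begin{lemma}\label{lem:iota}
The map $\iota:\YY\to X_m(\zeta)$ is injective and commutes with $\Gal\bigl(\Qbar_2/\Q_2(\zeta)\bigr)$.
\end{lemma}

\begin{proof}
The second assertion follows from the uniqueness in Lemma~\ref{lem:series}. Assume that $\iota(\omega,Y)=\iota(\omega',Y')=C$. Since $\bar C=\bar\omega^2=\bar\omega'^2$, we have $\omega=\omega'$. Set $\lambda:=\Lambda_\omega(Y)$ and $\lambda':=\Lambda_\omega(Y')$, so that $\lambda'\in\{\lambda,2-\lambda\}$. Write $Y=u^m$ and $Y'=u'^m$. As $f_{C/4}$ has only one parabolic cycle, there is an integer $i$ such that
\[G_\omega(u')+\frac{\lambda'}2=G_\omega(\omega^iu)+\frac\lambda2.\]
If we had $\lambda'=2-\lambda$, this would give $\lambda-1\in\mm$, whereas $\bar\lambda=\bar\omega\neq1$. So, $\lambda'=\lambda$, $u'=\omega^iu$ and $Y'=Y$.
\end{proof}

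\begin{prop}\label{prop:eisenstein}
Assume $k\geq2$. Then, every local orbit contained in $\iota(\YY)$ has exactly $rN$ elements, and $\iota(\YY)$ has $\varphi(m)N$ elements.
\end{prop}

\begin{proof}
Fix $\omega\in\Omega_m$. By Lemma~\ref{lem:multiplier}, the series $M_\omega-\zeta$ has constant coefficient $1-\zeta$, which is a uniformizer of $\Q_2(\omega,\zeta)$, and its reduction vanishes to order $N$. By \S\ref{sec:series}, it has $N$ distinct zeros in $\mm$. They are nonzero and conjugate over $\Q_2(\omega,\zeta)$. In addition, $\omega$ has $r$ conjugates over $\Q_2(\zeta)$. The result now follows from Lemma~\ref{lem:iota}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
A local orbit of cardinality $rN$ is contained in a global orbit. By \S\ref{sec:orbits}, the latter yields an irreducible factor of degree at least $\varphi(k)rN$.
\end{proof}

\section{Prime periods}

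Throughout this section, $m\geq7$ is an Artin prime, so that in fact $m\geq 11$. We keep the notation of \S\ref{sec:odd}, with $r=m-1$. The cyclotomic polynomial $\Phi_m$ is irreducible over $\F_2$, and thus over $\Q_2(\zeta)$. The value $k=1$ is allowed.

\subsection{The case $\bar C\neq1$}

\begin{lemma}\label{lem:image}
The set $\iota(\YY)$ consists of the elements $C\in X_m(\zeta)$ such that $\bar C\neq1$.
\end{lemma}

\begin{proof}
If $C=\iota(\omega,Y)$, then $\bar C=\bar\omega^2\neq1$. Conversely, assume $C\in X_m(\zeta)$ and $\bar C\neq1$. Since $m$ is prime, Equation~\eqref{eq:reduction} shows that $\lambda\in\omega+\mm$ for some $\omega\in\Omega_m$.

By Equation~\eqref{eq:order} and Lemma~\ref{lem:valuations}, the reduction of $P_\omega^{\circ m}(z)-z$ vanishes at $0$ to order $mN+1=2^{m-1}$. It is an additive polynomial of degree $2^m$, so it has the form $(z^2+bz)^{2^{m-1}}$. Its only roots in $\Fbar$ are therefore the two fixed points $0$ and $1-\bar\omega$, and $\bar z_0$ is one of them. Replacing $\lambda$ by $2-\lambda$ and $z_0$ by $z_0+\lambda-1$ if necessary, we may assume that $z_0\in\mm$. By Lemma~\ref{lem:complete}, $z_0=G_\omega(u)$ and $\lambda=\Lambda_\omega(u^m)$ with $u\neq0$. Then, $(\omega,u^m)\in\YY$ and $C=\iota(\omega,u^m)$.
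\end{proof}

\subsection{The case $\bar C=1$}

Let $\xi$ be the unique element of $\Omega_k$ such that $\xi^m=\zeta$. The parameters which remain to be studied are all close to the point of the main cardioid with multiplier $\xi$.

\begin{lemma}\label{lem:congruence}
If $C\in X_m(\zeta)$ and $\bar C=1$, then $C\equiv2\xi-\xi^2\pmod8$.
\end{lemma}

\begin{proof}
Set $\tau:=z_0+\cdots+z_{m-1}$ and $\eta:=\lambda+2\tau$. Since $m$ is odd, Equation~\eqref{eq:multiplier} gives
\[\xi^m=\zeta\equiv\lambda^m+2\lambda^{m-1}\tau\equiv\eta^m\pmod4.\]
We have $\bar\eta=\bar\lambda=1=\bar\xi$, so that $\sum_{i=0}^{m-1}\eta^i\xi^{m-1-i}$ is a unit. It follows that $\eta\equiv\xi\pmod4$, and then that
\[(2\eta-\eta^2)-(2\xi-\xi^2)=(\eta-\xi)(2-\eta-\xi)\equiv0\pmod8.\]
Adding the relations $z_{i+1}=\lambda z_i+z_i^2$ along the cycle, we get $\tau\equiv\lambda\tau+\tau^2\pmod2$. Hence,
\[2\eta-\eta^2=C-4(\lambda\tau+\tau^2-\tau)\equiv C\pmod8.\qedhere\]
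\end{proof}

\begin{lemma}\label{lem:frobenius}
If $C\in X_m(\zeta)$ and $\bar C=1$, then the local orbit of $C$ has at least $m-2$ elements.
\end{lemma}

\begin{proof}
We have $\bar\lambda=1$. Since $m$ is odd, the reduction of $P_\lambda^{\circ m}(z)-z$ is $z^2+\O(z^3)$. So, this polynomial has two roots in $\mm$, counting multiplicities. They are the roots of its factor $P_\lambda(z)-z=z(z+\lambda-1)$. As $z_0$ is not fixed, we deduce that $\bar z_0\neq0$.

Consider the $\F_2[t]$-module structure on $\Fbar$ in which $t$ acts as $z\mapsto z+z^2$. Then, $t+1$ acts as the Frobenius map, which is injective. Since $t^m-1$ annihilates $\bar z_0$, so does $\Phi_m(t)$. This polynomial is irreducible, so it generates the annihilator of $\bar z_0$.

The residue field of $\Q_2(\zeta)$ is $\F_2$. We may therefore choose $\sigma\in\Gal\bigl(\Qbar_2/\Q_2(\zeta)\bigr)$ which induces the Frobenius map on $\Fbar$. Let $n\geq1$ be the least integer such that $\sigma^n(C)=C$. It is enough to prove that $n\geq m-2$. The automorphism $\sigma^n$ preserves the unique parabolic cycle of $f_{C/4}$, and $\sigma^n(\lambda)\in\{\lambda,2-\lambda\}$. Thus, for some $i\in\ob0;m-1\cb$,
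\[\sigma^n(z_0)\in\{z_i,\ z_i+\lambda-1\},\quad\text{whence}\quad(t+1)^n\cdot\bar z_0=t^i\cdot\bar z_0.\]
It follows that $\Phi_m(t)$ divides $(t+1)^n+t^i$ in $\F_2[t]$. The latter polynomial is nonzero, since it takes the value $1$ at $1$. If $n<m$, its degree is at most $m-1$, so it is equal to $\Phi_m(t)$. But it has at most $n+2$ monomials, while $\Phi_m(t)$ has $m$. Hence, $n\geq m-2$.
\end{proof}

\subsection{A global constraint}

\begin{lemma}\label{lem:global}
Assume $S\subset X_m(\zeta)$ is a nonempty union of global orbits. Let $D$ be its cardinality and let $D_1$ be the number of $C\in S$ such that $\bar C=1$.
\begin{enumerate}
\item If $D_1=D$, then $D\leq6$.
\item In all cases, $D\leq\max\bigl(24,\,20(D-D_1)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the product of the differences $C-C'$ over the ordered pairs of distinct elements of $S$. It is a nonzero algebraic integer of $\Q(\zeta)$. By Lemma~\ref{lem:congruence},
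\[v(\delta)\geq3D_1(D_1-1).\]
The conjugates of $\delta$ over $\Q$ are also its conjugates over $\Q_2$, so they have the same valuation. The norm of $\delta$ from $\Q(\zeta)$ to $\Q$ is therefore a nonzero integer divisible by $2^{3D_1(D_1-1)\varphi(k)}$. On the other hand, the Galois conjugates of parabolic parameters are parabolic, so that Lemma~\ref{lem:fekete} bounds the modulus of each conjugate of $\delta$. Comparing the two estimates, we obtain
\begin{equation}\label{eq:global}
3D_1(D_1-1)\leq\frac52D(D-1)+D\log_2(\kappa D).
\end{equation}
If $D_1=D$, this reads $2^{D-1}\leq\frac98D^2$, which fails for $D\geq7$. If $D_1\geq\frac{19}{20}D$, it implies
\[\frac{83}{400}D-\frac7{20}\leq\log_2(\kappa D),\]
which fails for $D\geq25$. If $D_1<\frac{19}{20}D$, then $D<20(D-D_1)$.
\end{proof}

\begin{prop}\label{prop:meets}
Every global orbit contains a local orbit which lies in $\iota(\YY)$.
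\end{prop}

\begin{proof}
The set $\iota(\YY)$ is a union of local orbits. Assume that a global orbit $S$ does not meet it. By Lemma~\ref{lem:image}, $\bar C=1$ for every $C\in S$. Then, $S$ has at most $6$ elements by Lemma~\ref{lem:global}, and at least $m-2\geq9$ elements by Lemma~\ref{lem:frobenius}. This is a contradiction.
\end{proof}

\subsection{When the multiplier is not $1$}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since $r=m-1=\varphi(m)$, Proposition~\ref{prop:eisenstein} shows that $\iota(\YY)$ is a single local orbit. By Proposition~\ref{prop:meets}, every global orbit contains it. So, there is only one global orbit, and $\Delta_{km,m}$ is irreducible over $\Q$. Its degree is given by Theorem~\ref{theo:classical}.
\end{proof}

\subsection{When the multiplier is $1$}

We now assume that $\zeta=1$, and we fix $\omega\in\Omega_m$. The Galois group of $\Q_2$ acts transitively on $\Omega_m$. So, by Lemmas~\ref{lem:multiplier} and~\ref{lem:iota}, the local orbits in $\iota(\YY)$ correspond to the conjugacy classes over $\Q_2(\omega)$ of the zeros in $\mm\smallsetminus\{0\}$ of
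\[\Lambda'(Y)=\sum_{j\geq1}jh_jY^{j-1}.\]
The integer $N$ is odd. By Lemma~\ref{lem:valuations}, the reduction of $\Lambda'$ therefore vanishes to order $N-1$. In order to describe its Newton polygon, we need a small multiple $jm$ of $m$ with $\sigma_2(jm+1)=2$.

\begin{lemma}\label{lem:jacobi}
Set $L:=2+\log m$ and $H:=\lceil2m^{3/4}L\rceil$. There exist integers $a$ and $b$ such that
\[1\leq a<b\leq\min\Bigl(H,\frac{m-1}2\Bigr)\quad\text{and}\quad2^a+2^b\equiv1\pmod m.\]
\end{lemma}

\begin{proof}
Since $2$ is a primitive root, $2^{(m-1)/2}\equiv-1\pmod m$. If $H\geq(m-1)/2$, we may thus take $a=1$ and $b=(m-1)/2$.

Assume $H<(m-1)/2$, and let $\mathcal A\subset\F_m^\times$ be the set of powers $2^a$ with $a\in\ob1;H\cb$. Expand its indicator function as $\sum_\chi\gamma_\chi\chi$, where $\chi$ ranges over the characters of $\F_m^\times$. The coefficient of the trivial character is $H/(m-1)$. If $\chi(2)={\rm e}^{2\pi{\rm i}\ell/(m-1)}$ with $0<|\ell|\leq(m-1)/2$, then summing a geometric progression gives $|\gamma_\chi|\leq1/(2|\ell|)$. Hence, $\sum_\chi|\gamma_\chi|\leq L$.

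The Jacobi sum $\sum_{x\neq0,1}\chi(x)\psi(1-x)$ equals $m-2$ when both characters are trivial, and has modulus at most $\sqrt m$ otherwise \cite[Chapter 8]{ir}. The number of $x\in\mathcal A$ such that $1-x\in\mathcal A$ is therefore at least
\[\frac{(m-2)H^2}{(m-1)^2}-\sqrt m\,L^2\geq\frac{H^2}{2m}-\sqrt m\,L^2\geq\sqrt m\,L^2>1.\]
So, one of them satisfies $x\neq1-x$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:primitive}]
We start with the last two items. The elements of $\Omega_m$ are conjugate over $\Q_2$, so Lemma~\ref{lem:h1} gives
\[v(h_1)=\frac{v_2(\alpha_m)}{m-1}<\infty.\]
Up to a unit, $\Lambda'$ is a monic polynomial in $W[Y]$ whose roots are in $\mm$ and whose constant coefficient has valuation $v(h_1)$. Since $W$ is unramified, the constant coefficient of each monic irreducible factor has valuation at least $1$. So, there are at most $v(h_1)$ local orbits in $\iota(\YY)$. By Proposition~\ref{prop:meets}, there are at most $v(h_1)$ global orbits. This proves the second item. If $\sigma_2(m+1)=2$, then $v(h_1)=1$ by Lemma~\ref{lem:valuations}, which proves the third one.

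For the first item, let $j_1\geq1$ be the least integer such that $\sigma_2(j_1m+1)=2$. It is odd, since otherwise $j_1m$ would be a power of $2$. By Lemma~\ref{lem:jacobi},
\[j_1m<2^{H+1}\quad\text{and}\quad j_1m<2^{(m+1)/2},\quad\text{so that}\quad2j_1\leq N.\]
According to Lemma~\ref{lem:valuations}, the valuation $v(jh_j)$ is
\begin{itemize}
\item at least $2$ if $j<j_1$, and equal to $1$ if $j=j_1$;
\item at least $1$ if $j_1<j<N$, and equal to $0$ if $j=N$.
\end{itemize}
The line through $(j_1-1,1)$ and $(N-1,0)$ meets the vertical axis at height $(N-1)/(N-j_1)<2$. The segment joining these two points is thus a side of the Newton polygon of $\Lambda'$. By \S\ref{sec:series}, $N-j_1$ of the $N-1$ zeros of $\Lambda'$ in $\mm$ are distinct and conjugate over $\Q_2(\omega)$. They give a local orbit which contains all the elements of $\iota(\YY)$, with at most $(m-1)(j_1-1)$ exceptions.

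Let $S$ be the complement in $X_m(1)$ of the global orbit which contains this local orbit, and assume $S$ is nonempty. By Lemma~\ref{lem:image}, we may apply Lemma~\ref{lem:global} with $D-D_1\leq(m-1)(j_1-1)$. We conclude that
\[D\leq20\,j_1m\leq20\cdot2^{H+1}=\exp\bigl(\O(m^{3/4}\log m)\bigr).\qedhere\]
\end{proof}

\section{The period-doubling cascade}

In this section, $m\geq2$ and $k\geq2$ are powers of $2$. We write $\lambda=1+y$ and we set
\[\eps:=\frac{v(1-\zeta)}m,\quad\text{so that}\quad m\eps\leq1.\]
Let $Z$ be the set of pairs $(y,z)$ such that $z$ is periodic for $P_{1+y}$, with exact period $m$ and multiplier $\zeta$. The map $(y,z)\mapsto C=1-y^2$ sends $Z$ onto $X_m(\zeta)$. By Theorem~\ref{theo:classical}, the parabolic cycle is unique, and in particular $y\neq0$. So, each fiber of this map has $2m$ elements, and
\begin{equation}\label{eq:count}
\operatorname{card}Z=m\bigl(2^m-2^{m/2}\bigr)=\sum_{i=m/2+1}^mm2^{i-1}.
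\end{equation}
If $(y,z)\in Z$, then $y\in\mm$ by Equation~\eqref{eq:reduction}. Moreover, $\bar z$ is annihilated by $t^m-1=(t+1)^m$, and $t+1$ acts as the Frobenius map. So, $z\in\mm$.

\subsection{The valuation of $y$}

Set
\[B(y,z):=\bigl(P_{1+y}^{\circ m}\bigr)'(z)-\zeta\in\Z[\zeta][y,z].\]

\begin{lemma}\label{lem:valy}
The polynomial $B(y,z)-y^m-(1-\zeta)$ belongs to the ideal $(2y,2z)$. In particular, if $y,z\in\mm$ and $B(y,z)=0$, then $v(y)=\eps$.
\end{lemma}

\begin{proof}
The derivative is the product of the $m$ factors $1+y+2P_{1+y}^{\circ i}(z)$, so it is congruent to $(1+y)^m$ modulo $2z$. Since $m$ is a power of $2$, $(1+y)^m$ is congruent to $1+y^m$ modulo $2y$. This proves the first assertion. If $y,z\in\mm$ and $B(y,z)=0$, then $v(y^m+1-\zeta)>1\geq v(1-\zeta)$, whence $v(y^m)=v(1-\zeta)$.
\end{proof}

\subsection{The valuation of $z$}

For $n\geq1$, set
\[A_n(y,z):=\frac{P_{1+y}^{\circ n}(z)-z}z\in\Z[y,z].\]

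\begin{lemma}\label{lem:valz}
Assume $v(y)=\eps$ and $n\leq m$ is a power of $2$. Then, the vertices of the Newton polygon of $A_n(y,\cdot)$ are the points $\bigl(2^i-1,(n-i)\eps\bigr)$ with $i\in\ob0;n\cb$.
\end{lemma}

\begin{proof}
Let us first work in $\F_2[y][z]$, with $y$ an indeterminate. There, $P_{1+y}$ is the sum of the identity and of the additive polynomial $\rho(z):=yz+z^2$. As $n$ is a power of $2$,
\[P_{1+y}^{\circ n}(z)-z=\rho^{\circ n}(z).\]
Write $\rho^{\circ\ell}(z)=\sum_{i=0}^\ell b_{\ell,i}z^{2^i}$. We have $b_{\ell+1,i}=yb_{\ell,i}+b_{\ell,i-1}^2$, and by induction on $\ell$,
\[b_{\ell,i}\in y^{\ell-i}\bigl(1+y\F_2[y]\bigr).\]

We now return to characteristic $0$ and to our value of $y$. For $i\in\ob1;n\cb$, we have $(n-i)\eps<1$. So, the coefficient of $z^{2^i-1}$ in $A_n(y,z)$ has valuation $(n-i)\eps$. The constant coefficient $(1+y)^n-1$ is congruent to $y^n$ modulo $2y$, so it has valuation $n\eps$. All the other coefficients have valuation at least $1\geq n\eps$. Finally, the slopes $-\eps/2^{i-1}$ between consecutive points in the statement increase with $i$.
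\end{proof}

Consequently, if $v(y)=\eps$, then $A_m(y,\cdot)$ has $2^{i-1}$ roots of valuation $\eps/2^{i-1}$ for each $i\in\ob1;m\cb$, counting multiplicities. Its factor $A_{m/2}(y,\cdot)$ accounts exactly for those with $i\leq m/2$. The points of exact period $m$ are thus the roots with $i>m/2$. It follows that $Z$ is the disjoint union of the sets
\[Z_i:=\bigl\{(y,z)\in\mm\times\mm\ :\ A_m(y,z)=B(y,z)=0\text{ and }v(z)=\eps/2^{i-1}\bigr\},\quad i\in\ob m/2+1;m\cb.\]

\subsection{Galois orbits}

\begin{lemma}\label{lem:nonempty}
For every $i\in\ob m/2+1;m\cb$, the set $Z_i$ is nonempty.
\end{lemma}

\begin{proof}
Regard $B$ as a power series in $y$ over the complete local ring $\Z_2[\zeta][[z]]$. By Lemma~\ref{lem:valy}, its reduction is $y^m$. So, $B$ is the product of a unit and of a polynomial $B^*$ as in \S\ref{sec:series}, monic of degree $m$ in $y$. Let
\[R(z)=\sum_{n\geq0}R_nz^n\in\Z_2[\zeta][[z]]\]
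be the resultant of $B^*$ and $A_m$ with respect to $y$. For $z\in\mm$, we have
\[R(z)=\prod_{j=1}^mA_m(y_j,z),\]
where $y_1,\ldots,y_m$ are the zeros of $B(\cdot,z)$ in $\mm$. They have valuation $\eps$ by Lemma~\ref{lem:valy}. By Lemma~\ref{lem:valz}, we deduce that $v\bigl(R(z)\bigr)=m\,\theta\bigl(v(z)\bigr)$ for all but finitely many values of $v(z)$, where
\[\theta(x):=\min_{0\leq\ell\leq m}\bigl((m-\ell)\eps+(2^\ell-1)x\bigr).\]
We also have $v\bigl(R(z)\bigr)=\min_n\bigl(v(R_n)+nv(z)\bigr)$ outside a discrete set of values of $v(z)$. By continuity,
\[\forall x>0,\quad\min_{n\geq 0}\bigl(v(R_n)+nx\bigr)=m\,\theta(x).\]
This function has a corner at $x=\eps/2^{i-1}$, so $R$ has a zero $z$ of valuation $\eps/2^{i-1}$. One of the pairs $(y_j,z)$ then belongs to $Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cascade}]
Each set $Z_i$ is stable under $\Gal\bigl(\Qbar_2/\Q_2(\zeta)\bigr)$. If $(y,z)\in Z_i$, then
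\[v(z)=\frac{v(1-\zeta)}{m2^{i-1}}.\]
The ramification index of $\Q_2(\zeta,z)$ over $\Q_2(\zeta)$ is thus at least $m2^{i-1}$, and so is the cardinality of the orbit of $(y,z)$. By Lemma~\ref{lem:nonempty} and Equation~\eqref{eq:count}, each $Z_i$ is therefore a single orbit, of cardinality $m2^{i-1}$.

Next, each fiber of the map $Z\to X_m(\zeta)$ is contained in one of the sets $Z_i$. Indeed, we have $v\bigl(P_{1+y}(z)\bigr)=v(z)$ on $\mm$, and the other choice of coordinate replaces $(y,z)$ by $(-y,z+y)$, with $v(y)>v(z)$. So, $X_m(\zeta)$ consists of $m/2$ local orbits, of cardinalities $2^{i-2}$ for $i\in\ob m/2+1;m\cb$. The largest one has more elements than all the others together. The theorem now follows from \S\ref{sec:orbits}.
\end{proof}

\begin{remark}
For example, $\Delta_{8,4}$ is the product of a quadratic factor and of a quartic factor over $\Q_2$. To deduce Conjecture~\ref{conj:mv} for the whole cascade, it would remain to show that every global orbit contains the largest local orbit. We do not know how to prove this analogue of Proposition~\ref{prop:meets}.
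\end{remark}

\begin{thebibliography}{KMST}

\bibitem[BB]{bb} D.~H. Bailey and D.~J. Broadhurst, \emph{Parallel integer relation detection: techniques and applications}, Math. Comp. 70 (2001), 1719--1736.

\bibitem[BM]{bm} A. Batra and P. Morton, \emph{Algebraic dynamics of polynomial maps on the algebraic closure of a finite field, I and II}, Rocky Mountain J. Math. 24 (1994).

\bibitem[BEK]{bek} X. Buff, A. Epstein and S. Koch, \emph{Irreducibility and postcritically finite unicritical polynomials}, preprint, 2018.

\bibitem[BHV]{bhv} X. Buff, V. Huguin and L. Vivas, \emph{An arithmetic approach to parabolic multiplicity in complex dynamics}, arXiv:2608.20008.

\bibitem[BK]{bk} X. Buff and S. Koch, \emph{Totally real points in the Mandelbrot set}, preprint, 2022.

\bibitem[DH]{dh} A. Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--1985.

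\bibitem[F]{fe} M. Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. 17 (1923), 228--249.

\bibitem[G]{g} V. Goksel, \emph{On the orbit of a post-critically finite polynomial of the form $x^d+c$}, Funct. Approx. Comment. Math. 62 (2020), 95--104.

\bibitem[Ha]{ha} D.~R. Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. 189 (1974), 77--91.

\bibitem[Ho]{ho} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. 225 (1967), 209--220.

\bibitem[IR]{ir} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, second edition, Springer, 1990.

\bibitem[KMST]{kmst} J. Koizumi, Y. Murakami, K. Sano and K. Takehira, \emph{Irreducibility of polynomials defining parabolic parameters of period $3$}, preprint, 2024.

\bibitem[L]{lang} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

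\bibitem[M1]{m1} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[M2]{m2} J. Milnor, \emph{Arithmetic of unicritical polynomial maps}, in Frontiers in complex dynamics, Princeton University Press, 2014.

\bibitem[MV]{mv} P. Morton and F. Vivaldi, \emph{Bifurcations and discriminants for polynomial maps}, Nonlinearity 8 (1995), 571--584.

\end{thebibliography}

\end{document}
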